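\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheoremstyle{slanted}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}

\title{Perfect State Transfer and a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a graph with adjacency matrix $A$, and put $H(t)=\exp(iAt)$. Godsil
proved that if $|H(\tau)_{u,v}|=1$ for distinct vertices $u$ and $v$, then the
eigenvalues in the support of $u$ are either all integers or all of the form
$\frac12(a+b_r\sqrt\Delta)$, with the same $a$ and $\Delta$. He deduced that only
finitely many connected graphs of a given maximum valency admit perfect state
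transfer. We give a short proof that uses no Galois theory. It needs only that
the sum of these eigenvalues and the sum of their squares are rational, together
with Gauss's lemma.
\end{abstract}

\section{Introduction}

Suppose $A$ is the adjacency matrix of a finite graph $X$, and put
$H(t)=\exp(iAt)$. There is \textsl{perfect state transfer} from a vertex $u$ to
a different vertex $v$ when $|H(\tau)_{u,v}|=1$ for some real $\tau\ne0$. When
the same equation holds with $v=u$, the graph is \textsl{periodic} at $u$. The
\textsl{eigenvalue support} of $u$ consists of those eigenvalues of $A$ that have
an eigenvector which is not zero at $u$.

Our subject is Theorem~6.1 of Godsil \cite{when}, and its consequences. If $X$ is
connected, has at least three vertices, and has perfect state transfer from $u$
to $v$, then:
\begin{enumerate}[(1)]
    \item
    The eigenvalue support of $u$ has at least three elements.
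    \item
    These are all integers, or all have the form $\frac12(a+b_r\sqrt\Delta)$ for
    integers $a$ and $b_r$ and a square-free integer $\Delta$.
    \item
    The number of vertices of $X$ is bounded in terms of its maximum valency.
\end{enumerate}

The difficulty lies in (2). It is easy to see that the differences of the
eigenvalues in the support are rational multiples of a single real number; this
is the \textsl{ratio condition} \cite{cddekl, sss, periodic}. The problem is to
show that the square of that number is rational. Godsil multiplies all the
differences together to show that some power of it is rational, and lowers the
exponent to two by examining its algebraic conjugates. He completes the proof
by determining a Galois group and applying the Perron--Frobenius theorem. The
product and the conjugates appear again in \cite{real}; for a textbook account of
the result see \cite[Theorem~7.6.1]{book}. The shortest argument known to us is
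due to Song \cite[Lemma~3.1]{mixed}. He passes to a splitting field, observes that
its Galois group acts on the cyclic group generated by the differences, and
concludes that the square of a generator lies in the fixed field.

We replace this step by one identity, equation \eqref{eq:squares} below, which
computes the variance of the support in two ways. We need no splitting field or
automorphisms, and we never have to show that the support is closed under
algebraic conjugation. Apart from the spectral decomposition, the only theorem
used for (1)--(3) is Gauss's lemma.

The ingredients have been used before. Godsil \cite[Section~3]{periodic} summed
the squares of all the eigenvalues to treat graphs that are periodic at every
vertex at once. There the eigenvalues themselves have rational ratios, and the
sum is twice the number of edges. Our point is that this device works at a single
vertex, once the support is centred at its mean. The polynomial in
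Lemma~\ref{lem:sums} and the centring both occur in Song's proof, and in
\cite{powers} he sums even powers over a support, in combination with algebraic
conjugation. We also note that Luca \cite{luca} has classified the rational
polynomials whose roots satisfy the ratio condition; we have not compared his
proof with ours.

\section{The Eigenvalue Support}

Fix a vertex $u$, with standard basis vector $e_u$. Let
$\theta_1,\ldots,\theta_\delta$ be the distinct eigenvalues in its support, and
let $E_r$ be the orthogonal projection onto the $\theta_r$-eigenspace of $A$. The
vectors $E_re_u$ are real, non-zero and pairwise orthogonal, and by the spectral
decomposition
\begin{equation}\label{eq:spec}
    f(A)e_u=\sum_{r=1}^\delta f(\theta_r)E_re_u
\end{equation}
for any function $f$ defined on the eigenvalues of $A$. Hence $f(A)e_u=0$ exactly
when $f$ vanishes on the support. No non-zero polynomial of degree less than
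$\delta$ does so, and therefore
\[
    e_u,\ Ae_u,\ \ldots,\ A^{\delta-1}e_u
\]
are linearly independent. They form a basis for the real span $U$ of the vectors
$E_re_u$. Thus $U$ is the $A$-invariant subspace generated by $e_u$, and its
dimension is $\delta$.

\begin{lemma}\label{lem:sums}
    The numbers $\sum_r\theta_r$ and $\sum_r\theta_r^2$ are rational.
\end{lemma}

\begin{proof}
Write $\prod_r(x-\theta_r)=x^\delta+p_1x^{\delta-1}+\cdots+p_\delta$. By
\eqref{eq:spec},
\[
    A^\delta e_u+p_1A^{\delta-1}e_u+\cdots+p_\delta e_u=0.
\]
This is a system of linear equations for $p_1,\ldots,p_\delta$ with integer
coefficients. Its solution is unique, and so is rational. The two sums are $-p_1$
and $p_1^2-2p_2$ (where $p_2=0$ if $\delta=1$).
\end{proof}

\section{Phases}

The next lemma is the standard argument behind the ratio condition (compare
\cite[Sections~3 and~5]{when}). By allowing $v=u$, we cover periodicity and
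perfect state transfer together.

\begin{lemma}\label{lem:phase}
    If $|H(\tau)_{u,v}|=1$, then $\tau(\theta_r-\theta_s)\in\pi\ints$ for all $r$
    and $s$, and $e_v\in U$.
\end{lemma}

\begin{proof}
As $H(\tau)$ is symmetric and unitary, $H(\tau)e_u=\gamma e_v$ with $|\gamma|=1$.
Applying $E_r$ gives
\[
    \gamma^{-1}e^{i\tau\theta_r}E_re_u=E_re_v.
\]
The vectors $E_re_u$ and $E_re_v$ are real and the first is not zero, so
$\gamma^{-1}e^{i\tau\theta_r}=\pm1$. This gives the first claim, and by
\eqref{eq:spec} it also shows that $e_v=\sum_r\pm E_re_u$.
\end{proof}

\section{Integrality}

We use Gauss's lemma in the following form: a monic factor in $\rats[x]$ of a
monic polynomial in $\ints[x]$ lies in $\ints[x]$. Applied to the characteristic
polynomial of $A$, it shows that the minimal polynomial over $\rats$ of each
eigenvalue has integer coefficients.

\begin{theorem}\label{thm:main}
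    Suppose that $X$ has perfect state transfer from $u$ to $v$, or is periodic
    at $u$. Then either $\theta_1,\ldots,\theta_\delta$ are all integers, or there
    are a square-free integer $\Delta>1$ and integers $a,b_1,\ldots,b_\delta$, with
    $b_r\equiv a\pmod2$, such that
    \[
        \theta_r=\tfrac12(a+b_r\sqrt\Delta)\qquad(r=1,\ldots,\delta).
    \]
    In the case of perfect state transfer, if $X$ is connected and has at least
    three vertices, then $\delta\ge3$.
\end{theorem}

\begin{proof}
If $\delta=1$ then $\theta_1=A_{u,u}$ is an integer, so assume $\delta\ge2$. Let
$c$ be the mean of $\theta_1,\ldots,\theta_\delta$ and put
$\omega=\pi/(\delta\tau)$. By Lemma~\ref{lem:phase} there are integers $m_r$, not
all zero, such that
\[
    \theta_r-c=\frac1\delta\sum_s(\theta_r-\theta_s)=m_r\omega.
\]
Squaring and summing over $r$, we get
\begin{equation}\label{eq:squares}
    \omega^2\sum_r m_r^2=\sum_r\theta_r^2-\delta c^2.
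\end{equation}
By Lemma~\ref{lem:sums}, both $c$ and the right side are rational, and hence so is
$\omega^2$. Thus $\omega$ is a rational multiple of $\sqrt\Delta$ for some
square-free integer $\Delta\ge1$, and
\[
    \theta_r=c+q_r\sqrt\Delta,\qquad q_r\in\rats.
\]

If $\Delta=1$, each $\theta_r$ is rational, and so is an integer by Gauss's lemma.
If $\Delta>1$, then
\[
    x^2-2cx+(c^2-q_r^2\Delta)
\]
is the minimal polynomial of $\theta_r$ (or its square, when $q_r=0$), and so has
integer coefficients. With $a=2c$ and $b_r=2q_r$, this says that $a\in\ints$ and
$a^2-b_r^2\Delta\in4\ints$. The square of the denominator of $b_r$ then divides
$\Delta$, whence $b_r\in\ints$. Since $4\nmid\Delta$, the integers $a$ and $b_r$
have the same parity.

For the last claim, $U$ contains $e_u$ and $e_v$ by Lemma~\ref{lem:phase}. If
$\delta\le2$, these two vectors span $U$. As $U$ is $A$-invariant, no edge then
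leaves $\{u,v\}$, which is impossible in a connected graph with a third vertex.
\end{proof}

The two corollaries follow in essentially the same way as in \cite{when}.

\begin{corollary}\label{cor:radius}
    If $X$ is connected and admits perfect state transfer, its spectral radius
    $\rho$ is an integer or a quadratic integer. In particular $\rho^2$ is an
    integer or lies in a quadratic extension of $\rats$.
\end{corollary}

\begin{proof}
By the Perron--Frobenius theorem $\rho$ has a positive eigenvector, and so it
belongs to the support of every vertex.
\end{proof}

\begin{corollary}
    Let $X$ be a connected graph with maximum valency at most $k$, and let $u$ be
    as in Theorem~\ref{thm:main}. Then every vertex is within distance $2k$ of
    $u$. Consequently, for each $k$, only finitely many such graphs admit perfect
    state transfer.
\end{corollary}

\begin{proof}
The numbers $\theta_r$ lie in $[-k,k]$. By the theorem their differences are
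integers or integer multiples of $\sqrt\Delta$, and so $\delta\le2k+1$. Suppose
some vertex is at distance $d$ from $u$. For $j\le d$, the vector $A^je_u$ is
positive at the vertices at distance $j$ from $u$, and is zero at those further
away. Hence $e_u,Ae_u,\ldots,A^de_u$ are linearly independent vectors in $U$, and
$d\le\delta-1\le2k$. It follows that $|V(X)|\le1+k+\cdots+k^{2k}$.
\end{proof}

\section{Is the Centring Needed?}

If $c$ were always zero in the irrational case, then $\rho^2$ would always be an
integer. The introduction to the 2010 preprint of \cite{when} states this
conclusion, although its abstract claims only what is in
Corollary~\ref{cor:radius}. We show that the stronger statement is false. Our
example is a variation on the cones over regular graphs in
\cite[Section~6]{sedentary}, which provide periodic vertices with $c\ne0$.

Take three disjoint cycles $Y_1$, $Y_2$ and $Z$, of lengths $7$, $7$ and $5$. Join
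a new vertex $u$ to every vertex of $Y_1$ and $Z$, and a new vertex $v$ to every
vertex of $Y_2$ and $Z$. If $x=e_u+e_v$ and $y=e_u-e_v$, then counting neighbours
gives $A^2x=2Ax+17x$ and $A^2y=2Ay+7y$, that is,
\[
    (A-I)^2x=18x,\qquad (A-I)^2y=8y.
\]
So $x$ is a sum of eigenvectors with eigenvalues $1\pm3\sqrt2$, and $y$ is a sum
of eigenvectors with eigenvalues $1\pm2\sqrt2$. At time $\tau=\pi/\sqrt2$ we
therefore have
\[
    H(\tau)x=-e^{i\tau}x,\qquad H(\tau)y=e^{i\tau}y.
\]
Adding these yields $H(\tau)e_u=-e^{i\tau}e_v$, which is perfect state transfer.
A positive eigenvector is not orthogonal to $x$, and so $\rho=1+3\sqrt2$. Thus
$a=2$ in Theorem~\ref{thm:main}, and $\rho^2=19+6\sqrt2$ is not an integer.

\end{document}
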